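\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fb}{\mathcal{F}^{\flat}}
\newcommand{\pw}{\operatorname{pw}}

\title{Master Spaces of Gauge Theories from Dimer Models:\\ All Branches and the Nilpotent Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Franco and Vegh proved that the linear sigma model fields of a toric quiver theory are the perfect matchings of its brane tiling. Their theorem concerns one irreducible component of the space of solutions to the F--terms. We extend it to the whole space, for every non--degenerate tiling. The other components are in bijection with an explicit family of subgraphs. Each is a normal toric variety whose sigma model fields are alternating paths and cycles, placed in the toric diagram by their relative homology classes.

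We also determine the radical of the F--term ideal, and show that the ideal itself is in general not radical. The order of nilpotency is given exactly by a graph--theoretic criterion. For consistent tilings it lies between $\lfloor(\lambda-2)/5\rfloor$ and $\lambda+1$, where $\lambda$ is the lattice width of the toric diagram. The nilpotent operators persist in the classical chiral ring for any number of colors.
\end{abstract}

\section{Introduction}

D3--branes at the tip of a toric Calabi--Yau threefold carry an $\mathcal N=1$ quiver gauge theory, which can be encoded in a bipartite graph on a two--torus \cite{HK,FHKVW}. The threefold is recovered from the gauge theory by the Forward Algorithm \cite{FHH}, which rewrites the vacuum equations as a gauged linear sigma model (GLSM). Franco and Vegh \cite{FV} proved that the GLSM fields are the perfect matchings of the graph, and that their positions in the toric diagram are their slopes.

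This correspondence has since been refined in several ways. Ishii and Ueda \cite{IU1} showed that for generic Fayet--Iliopoulos (FI) parameters the abelian moduli space of a non--degenerate tiling is a crepant resolution of the threefold. The matchings on the boundary of the toric diagram were classified for consistent tilings in \cite{Gul,Bro}. Forcella, Hanany, He and Zaffaroni \cite{FHHZ} studied the {\bf master space} $\Fb$, defined by the abelian F--terms alone, and showed that its top component is Calabi--Yau.

The Forward Algorithm divides by the fields, so it only sees the closure of the locus where no field vanishes. This is the {\bf coherent component}. The remaining components of $\Fb$ have been found by computer algebra in small examples, and are usually described as linear pieces \cite{FHHZ,HS}. For a cyclic subgroup of $GL(2,\C)$, Craw, Maclagan and Thomas \cite{CMT} had already met non--linear ones. We know of no general description of these components, and of no result deciding whether the F--term ideal of a tiling is radical. Nilpotents are known in other rings: in Higgs branch rings of SQCD \cite{Bou}, and in the centers of some inconsistent dimer algebras \cite{Beil}.

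In this paper we settle both questions. We classify all components of $\Fb$ and prove the dimer/GLSM correspondence on each of them. We then compute the nilradical and its order of nilpotency. In particular, the F--term ideal fails to be radical in every toric phase of every singularity whose toric diagram has lattice width at least $12$.

Our starting point is the general theory of binomial ideals: stratification by vanishing variables \cite{ES}, and the translation of ideal membership into connectivity of lattice walks \cite{DES}. The graph--theoretic tools are credited where they are used.

Sections \ref{s:tilings} and \ref{s:ring} set up tilings and the F--term ring. Section \ref{s:results} states the results and Section \ref{s:proof} proves them. The Appendix works out three examples by hand, including the $dP_2$ theory of \cite{FV} and an explicit nilpotent operator.

\section{Brane tilings and their subgraphs}\label{s:tilings}

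A {\bf brane tiling} $\Gamma$ is a bipartite graph on $T^2$ whose faces are discs. We write $V$ for its set of nodes, $E$ for its set of edges and $F=|E|-|V|$ for the number of faces. Faces are gauge groups and edges are chiral fields $X_e$. An edge $e=(w,b)$ is oriented from its white end $w$ to its black end $b$. The superpotential is
\[
W=\sum_{w}W_w-\sum_b W_b,\qquad W_v=\prod_{e\ni v}X_e .
\]
A subset of $E$ is always regarded as a graph on all of $V$.

{\it Throughout, $\Gamma$ is {\bf non--degenerate}: every edge belongs to a perfect matching.} Then the two colors are equally numerous and all valences are at least $2$. Moreover, a non--empty proper subset of either color has more neighbors than elements. Otherwise, by connectivity, some edge at one of these neighbors would lie in no perfect matching.

\subsection{Slopes and lattice width}

Fix a perfect matching $p_0$. The {\bf slope} of a perfect matching $p$ is the class $q(p)=[p-p_0]\in H_1(T^2;\Z)$. The {\bf toric diagram} $\Delta$ is the convex hull of the slopes. Its {\bf lattice width} $\lambda$ is the least length of the image of $\Delta$ under a non--zero integral linear function.

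Consistency of the tiling is needed only for one upper bound, and only through the following property.

\medskip\noindent
{\bf (C)} All perfect matchings on a side of $\Delta$ are contained in the union of two of them.
\medskip

Gulotta proved that in a properly ordered tiling each corner of $\Delta$ carries one matching, and that the matchings on a side arise by flipping some of the zig--zag paths that form the difference of its two corner matchings \cite[Theorem 3.7, Corollary 3.8]{Gul}. Proper ordering is equivalent to consistency \cite[Proposition 4.4]{IU2}. Hence consistent tilings satisfy (C).

\subsection{Sweeps and pathwidth}

For $Z\subset E$ and a set $A$ of nodes of one color, put
\[
s_Z(A)=\#\{\text{neighbors of $A$ in }Z\}-|A| .
\]
This function is submodular: $s_Z(A\cup B)+s_Z(A\cap B)\le s_Z(A)+s_Z(B)$. An ordering of $A$ is a {\bf $k$--sweep} in $Z$ if every initial segment has $s_Z\le k$. If a graph $H$ has a perfect matching, its {\bf width} $\pw(H)$ is the least $k$ for which the set of all its white nodes has a $k$--sweep.

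Given a perfect matching $p$ of $\Gamma$, contract each edge of $p$ to a vertex. The other edges become the arcs of a digraph $G_p$. Flipping $p$ along a directed cycle of $G_p$ gives another perfect matching. Conversely, $p'-p$ is a disjoint union of directed cycles for every perfect matching $p'$.

If $p\subset Z$, identify white nodes with vertices of $G_p$. Then $s_Z(A)$ counts the vertices outside $A$ that receive an arc of $Z$ from $A$. Thus $\pw$ is the directed vertex separation number, which equals the directed pathwidth \cite{YC}. Related matching widths are studied in \cite{HRW}.

The {\bf elementary components} of such a $Z$ are the connected components of the union of its perfect matchings. They are the strong components formed by the arcs $Z\setminus p$ in $G_p$ \cite{LP}.

\section{The F--term ring}\label{s:ring}

The master space is the scheme $\Fb=\operatorname{Spec}R$, where
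\[
R=\C[X_e: e\in E]/I,\qquad I=\big(\,W_w/X_e-W_b/X_e\ :\ e=(w,b)\,\big).
\]
All the $W_v$ are equal in $R$. We call their common value $\sigma$ the {\bf plaquette operator}. We write monomials as $X^m$ with $m\in\mathbb N^E$, and define $\delta_v$ by $W_v=X^{\delta_v}$. Two monomials are equal in $R$ exactly when a chain of F--term substitutions connects them, and the resulting classes form a basis of $R$.

As in \cite{FV}, a function $x\in\Z^V$ defines a gauge transformation $dx$ of the edge weights. We also give it a {\bf level} $\ell(x)$:
\[
(dx)_e=x_b-x_w,\qquad \ell(x)=\sum_b x_b-\sum_w x_w .
\]
Constant functions have $dx=0$ and level zero. The vectors $\delta_b-\delta_w$ generate the lattice $L=\{dx:\ell(x)=0\}$. The quotient $\Z^E/L$ is an extension of $H^1(\Gamma;\Z)$ by $\Z$, so it is free of rank $F+2$.

The open subscheme of $\Fb$ where no field vanishes is therefore a torus $O_\emptyset$ of dimension $F+2$, on which $X^{dx}=\sigma^{\ell(x)}$. Its closure $Y_\emptyset$ is the coherent component. The prime ideal $P\subset R$ of $Y_\emptyset$ is spanned by the binomials $X^m-X^{m+dx}$ with $\ell(x)=0$.

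Call $Z\subset E$ a {\bf pattern} if it is the set of vanishing fields at some point of $\Fb$. Let $O_Z$ be the set of such points and $Y_Z$ its closure. The {\bf core} $K$ of $Z$ is what remains after its isolated edges, and their endpoints, are removed.

For $Z\neq\emptyset$, define a digraph $G_Z$ as follows. Contract each isolated edge of $Z$ to a vertex, and contract the whole core, if there is one, to a single vertex $*$. The arcs are the edges of $E\setminus Z$. Loops are allowed.

\begin{lemma}\label{l:pattern}
A non--empty set $Z$ is a pattern if and only if it meets every node, and each of its components is either a single edge or has all valences at least $2$. In that case $G_Z$ is strongly connected, and $O_Z$ is a torus with character lattice $H^1(G_Z;\Z)$. Unions of patterns are patterns.
\end{lemma}

\begin{proof}
The two monomials of an F--term vanish together. So for each $e=(w,b)$, the set $Z\setminus\{e\}$ meets $w$ if and only if it meets $b$. This condition is also sufficient, since we may set all other fields to $1$, and it is preserved by unions. If one node is missed by $Z$, the condition spreads this to all nodes. If $e$ is the only edge of $Z$ at one end, it is the only one at the other. This gives the stated description; compare \cite[Section 4]{IU1}.

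On $O_Z$ every F--term reads $0=0$, except those of the isolated edges. These equate the products of the incoming and outgoing fields at the corresponding vertices of $G_Z$. Their exponent vectors $\delta_b-\delta_w$ generate the coboundary lattice of $G_Z$, so the character lattice is the free group $H^1(G_Z;\Z)$.

Suppose no arc leaves some non--empty proper set of vertices. Either this set or its complement avoids $*$. Its white nodes in the first case, or the black nodes of the complement in the second, have exactly as many neighbors as elements. This contradicts non--degeneracy.
\end{proof}

\section{The results}\label{s:results}

\subsection*{The branches}

A {\bf junction} is a node of valence at least $3$ in the core. We call $Z$ a {\bf branch pattern} if
\begin{itemize}
\item its core is neither empty nor a single cycle, and
\item within each connected component of the core, all junctions have the same color.
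\end{itemize}

\begin{theorem}\label{t:branches}
The irreducible components of $\Fb$ are $Y_\emptyset$ and the varieties $Y_Z$, one for each branch pattern $Z$. The scheme $\Fb$ is generically reduced along each of them. For a branch pattern,
\begin{equation}\label{e:dim}
\dim Y_Z=F-\big(\#\text{edges of }K-\#\text{nodes of }K\big)\le F .
\end{equation}
Equality holds exactly when $Z$ is the union of two perfect matchings and has at least two loops.
\end{theorem}

A simple directed cycle $\gamma$ of $G_Z$ lifts to a cycle in $\Gamma$, or to a path with both ends on $K$, whose edges alternate between $E\setminus Z$ and isolated edges of $Z$. Its {\bf relative slope} is its class $[\gamma]\in H_1(T^2,K;\Z)$.

\begin{theorem}\label{t:glsm}
For every non--empty pattern $Z$, the variety $Y_Z$ is normal and toric. Its GLSM fields $p_\gamma$ are in bijection with the simple directed cycles of $G_Z$, and
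\[
X_e=\prod_{\gamma\ni e}p_\gamma\qquad(e\notin Z).
\]
After the D--terms are imposed at zero FI parameters, the position of $p_\gamma$ in the toric diagram is $[\gamma]$. That is, the invariant ring is the semigroup ring of the integral linear functions on $H_1(T^2,K;\Z)$ that are non--negative on all the $[\gamma]$.
\end{theorem}

Together with \cite{FV}, which treats $Y_\emptyset$, this gives the dimer/GLSM correspondence on every branch.

\subsection*{The nilpotent operators}

\begin{theorem}\label{t:radical}
The ring $R/(\sigma)$ is reduced, and the nilradical of $R$ is $\sigma P$.
\end{theorem}

Let $\nu$ be the least $k\ge1$ such that $f^k=0$ for every nilpotent $f\in R$. So $I$ is radical exactly when $\nu=1$.

To compute $\nu$ we may assume that $\Gamma$ has no multiple edges. Indeed, replacing an edge by a path of three edges adds a massive pair of fields, which its F--terms eliminate. This changes neither $R$, $\sigma$, $P$ and $\Delta$, nor property (C).

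\begin{theorem}\label{t:order}
Let $\Gamma$ have no multiple edges, and let $k\geq1$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\nu\le k$.
\item[(b)] $\sigma^kP=0$.
\item[(c)] Every $Z\subset E$ satisfies the following two conditions.
\begin{enumerate}
\item[(c1)] If $Z$ has no perfect matching, then some set $A$ of nodes of one color with $s_Z(A)<0$ has a $k$--sweep in $Z$.
\item[(c2)] If $Z$ has a perfect matching, then at most one of its elementary components has width greater than $k$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t:width}
Every non--degenerate tiling satisfies $\nu\ge\lfloor(\lambda-2)/5\rfloor$. If the tiling satisfies (C), in particular if it is consistent, then also $\nu\le\lambda+1$. For $\C^3/(\Z_n\times\Z_n)$ we have $\lfloor n/3\rfloor\le\nu\le n+1$.
\end{theorem}

Let $R_N$ be the classical chiral ring of scalar operators for $N$ colors. It consists of the $SL(N,\C)^F$ invariants in the ring of $N\times N$ matrices $X_e$ modulo the matrix F--terms.

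\begin{corollary}
For every $N$, the map $X_e\mapsto\det X_e$ embeds $R$ in $R_N$. Hence $R_N$ has a nilpotent element $f$ with $f^{\nu-1}\ne0$ whenever $\nu\geq 2$, and $\operatorname{Spec}R_N$ has at least as many components as $\Fb$.
\end{corollary}

\section{The proof}\label{s:proof}

\subsection{Finding the branches: switching on fields along the core}

We prove Theorem \ref{t:branches}. Fix a non--empty pattern $Z$ and a point of $O_Z$. Let $c_v\neq0$ be the product of the non--vanishing fields at the node $v$.

The core decomposes into {\bf threads} and cycle components. A thread is a path between two junctions, possibly equal, whose interior nodes are bivalent in $K$. The junctions of each component share a color exactly when all threads have even length.

For a cycle component $C$, define the character
\[
u_C=\prod_{w\in C}c_w\Big/\prod_{b\in C}c_b .
\]
We claim that $u_C\equiv1$ on $O_Z$ if and only if $K=C$. If $K=C$, this follows from $\prod_wc_w=\prod_bc_b$, with the products taken over all nodes, and from $c_w=c_b$ on isolated edges. If $K\ne C$, take a shortest path in $\Gamma$ from $C$ to $K\setminus C$. It defines a class in $H_1(G_Z;\Z)$, hence a one--parameter subgroup of $O_Z$. The path leaves $C$ exactly once, so $u_C$ has weight $\pm1$ on this subgroup.

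\medskip\noindent{\it Patterns that are not branch patterns.}
We show that $O_Z\subset Y_{Z'}$ for some pattern $Z'\subsetneq Z$.

If $K$ is empty, set $X_e=t/c_w$ for each $e=(w,b)\in Z$. Then every $W_v$ equals $t$, so the new point lies in $O_\emptyset$ for $t\neq0$.

Suppose that $K$ has a thread $e_1,\dots,e_n$ with $n$ odd, and let $v_j$ be the node between $e_j$ and $e_{j+1}$. The ends of the thread are distinct junctions. So removing $e_1,e_3,\dots,e_n$ leaves a pattern $Z'$ in which $e_2,e_4,\dots$ are isolated. For odd $j$ set $X_{e_j}=t\xi_j$, where the $\xi_j\neq0$ solve
\[
c_{v_j}\xi_j=c_{v_{j+1}}\xi_{j+2}.
\]
These are the F--terms of the new isolated edges, and those of the old ones are unaffected. So the new point lies in $O_{Z'}$ for $t\ne0$.

If $K$ is a single cycle $C$, do the same with alternate edges of $C$. The equations close up around the cycle because $u_C=1$.

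In each case we let $t\to0$. By induction on $|Z|$, the varieties listed in the theorem cover $\Fb$.

\medskip\noindent{\it Branch patterns.}
Choose a point of $O_Z$ at which $u_C\neq1$ for every cycle component $C$. Let $\xi\in\C^E$ be a Zariski tangent vector to $\Fb$ there. We show that $\xi$ is tangent to $O_Z$.

Put $\tau_v=c_v\xi_e$ if $v$ lies on an isolated edge $e$ of $Z$, and $\tau_v=0$ if $v\in K$. This is the derivative of $W_v$ along $\xi$. Since the $W_v$ are equal in $R$ and $K\neq\emptyset$, all $\tau_v$ vanish. So $\xi$ vanishes on the isolated edges.

Along a thread $e_1,\dots,e_n$, the linearized F--term of $e_j$ is
\[
c_{v_{j-1}}\,\xi_{e_{j-1}}=c_{v_j}\,\xi_{e_{j+1}} .
\]
The left side is absent for $j=1$ and the right side for $j=n$, because a junction contributes only terms of higher order. Starting from $j=1$ we find $\xi_{e_2}=\xi_{e_4}=\dots=0$. Since $n$ is even, starting from $j=n$ gives $\xi_{e_{n-1}}=\xi_{e_{n-3}}=\dots=0$. On a cycle component the same recursion gives $\xi_e=u_C^{\pm1}\xi_e$, so again $\xi_e=0$.

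Thus $\xi$ vanishes on $Z$. The F--terms of the isolated edges now say that it is tangent to $O_Z$. Hence $\Fb$ is smooth of dimension $\dim O_Z$ at this point, and $Y_Z$ is a generically reduced component. The same holds for $Y_\emptyset$, since $O_\emptyset$ is open and smooth. Different patterns give different varieties, because the $O_Z$ are disjoint and each is open in its closure.

Finally, let $Z$ have $D$ isolated edges. Then $G_Z$ has $D+1$ vertices, so
\[
\dim O_Z=|E\setminus Z|-D=|E|-2D-\#\text{edges of }K .
\]
Since $|V|=2D+\#\text{nodes of }K$, this is \eqref{e:dim}. Equality with $F$ means that $K$ is a disjoint union of cycles. \qed

\subsection{The GLSM fields are alternating paths and cycles}

We prove Theorem \ref{t:glsm}. By Lemma \ref{l:pattern}, the coordinate ring of $Y_Z$ is the ring of the semigroup generated by the arcs in $H^1(G_Z;\Z)$.

An integer arc weight can be made non--negative by adding an integer coboundary if and only if no directed cycle has negative weight. Necessity is clear. For sufficiency, use the shortest--path distance from a fixed vertex as the potential. The semigroup is therefore
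\begin{equation}\label{e:semigroup}
\{\mu\in H^1(G_Z;\Z):\ \mu(\gamma)\ge0\text{ for all directed cycles }\gamma\}.
\end{equation}
This is saturated, so $Y_Z$ is normal.

In the Forward Algorithm, the GLSM fields are the primitive generators of the dual cone. Here the dual cone consists of the non--negative circulations on $G_Z$. Every such circulation is a non--negative combination of simple directed cycles, and the circulations supported on one simple cycle are its multiples. So the generators are exactly the simple directed cycles. The exponent of $p_\gamma$ in $X_e$ is the pairing of $e$ with $\gamma$, which is $1$ if $e\in\gamma$ and $0$ otherwise.

Contraction identifies $H_1(G_Z;\Z)$ with $H_1(\Gamma,K;\Z)$. The $U(1)$ of a face acts through the one--parameter subgroup given by the boundary of that face. The quotient of $H_1(\Gamma,K;\Z)$ by the face boundaries is $H_1(T^2,K;\Z)$. So the invariant elements of \eqref{e:semigroup} are those that descend to $H_1(T^2,K;\Z)$, as claimed. \qed

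\subsection{Nilpotents are multiples of the plaquette operator}

For $m\in\mathbb N^E$, call $e$ a {\bf zero edge} if $m_e=0$. Let $Z_m$ be the largest pattern made of zero edges. The monomial $X^m$ is non--zero on $O_Z$ exactly when $Z\subset Z_m$. Hence $Z_m$ depends only on the class of $X^m$ in $R$.

The first lemma uses the leaf removal procedure of Karp and Sipser \cite{KS}. The second is a version of Propp's argument for connectivity under flips \cite{Propp}.

\begin{lemma}\label{l:leaf}
If $Z_m=\emptyset$, then $X^m$ is a multiple of $\sigma$ in $R$.
\end{lemma}

\begin{proof}
In the graph of zero edges, repeatedly choose a node of valence one (the leaf) and delete it together with its neighbor. Stop if a node of valence zero appears. If this never happened, the edges of the deleted pairs together with the remaining graph would form a non--empty pattern. So a node $v$ of valence zero appears. By symmetry we take it to be white.

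Let $e_j=(w_j,b_j)$, $j=1,\dots,r$, be those deleted pairs in which the white node was the leaf, in order of deletion. Consider a zero edge at $v$, or a zero edge at $w_j$ other than $e_j$. Its black end was deleted earlier, at a moment when it had valence at least two, so it was not the leaf. Hence this black end is some $b_i$, with $i<j$ in the second case.

It follows that
\[
m^{(j-1)}=m+\sum_{i<j}(\delta_{b_i}-\delta_{w_i})
\]
is positive on all edges at $w_j$ other than $e_j$. The F--term of $e_j$ therefore takes $m^{(j-1)}$ to $m^{(j)}$. The last exponent $m^{(r)}$ is positive on all edges at $v$, so $X^{m^{(r)}}$ is divisible by $W_v$.
\end{proof}

\begin{lemma}\label{l:flip}
Suppose $Z_m=Z_{m'}=Z\neq\emptyset$. If $X^m=X^{m'}$ on $O_Z$, then $X^m=X^{m'}$ in $R$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:pattern} there is an integer function $h$ on the vertices of $G_Z$ such that
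\[
m'_e=m_e+h(\text{head of }e)-h(\text{tail of }e)
\]
on all arcs. We take $h(*)=0$ if $*$ is present, and use induction on $\sum|h|$. If $h\ne0$, then after possibly exchanging $m$ and $m'$ its maximum is positive. Let $A$ be the set where the maximum is attained, so $*\notin A$.

Every arc leaving $A$ has $m_e\ge1$. The zero arcs of $m$ contain no directed cycle or loop, since adding one to $Z$ would give a larger pattern of zero edges. So $A$ contains a vertex all of whose outgoing arcs have $m_e\geq1$. This vertex is an isolated edge $(w,b)$, and its F--term replaces $m$ by $m+\delta_b-\delta_w$. This lowers $h$ by one at that vertex and leaves $Z_m$ unchanged.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:radical}]
By Lemma \ref{l:leaf}, any $f\in R$ can be written as $f_0+\sigma f_1$, where $f_0$ is a combination of distinct monomial classes with $Z_m\neq\emptyset$. Suppose $f_0\ne0$, and let $Z$ be maximal among the $Z_m$ that occur. On $O_Z$ the operator $\sigma$ vanishes, and only the terms with $Z_m=Z$ survive. By Lemma \ref{l:flip} they are distinct characters of $O_Z$. So $f$ is non--zero on $O_Z$.

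Thus a function vanishing on $O_Z$ for all $Z\ne\emptyset$ lies in $(\sigma)$, and $R/(\sigma)$ is reduced. In particular a nilpotent $f$ equals $\sigma f_1$. Since $\sigma$ has no zeros on $O_\emptyset$, we get $f_1\in P$. Conversely, $\sigma P$ vanishes on every $O_Z$, so it consists of nilpotents.
\end{proof}

\subsection{The order of nilpotency as a pathwidth}

From now on $\Gamma$ has no multiple edges. Fix $m\in\mathbb N^E$ and $k\geq1$. Call $x\in\Z^V$ {\bf feasible} if $m+dx\ge0$. A {\bf $k$--path} is a sequence of feasible functions of level at most $k+1$, in which each step changes one value by $\pm1$. A step that increases the level adds some $\delta_v$ to $m+dx$, and a step that decreases it subtracts one.

\begin{lemma}\label{l:path}
Let $x$ be feasible with $\ell(x)\le0$. Then $\sigma^kX^m=\sigma^{k-\ell(x)}X^{m+dx}$ in $R$ if and only if a $k$--path joins $0$ to $x+c$ for some constant $c$.
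\end{lemma}

\begin{proof}
To a feasible $y$ of level at most $k$ attach the element $\sigma^{k-\ell(y)}X^{m+dy}$ of $R$. It is unchanged by steps between such functions. A visit to level $k+1$ changes the exponent by
\[
n\ \to\ n+\delta_u\ \to\ n+\delta_u-\delta_v ,
\]
and we may assume $u\ne v$. If $n\ge\delta_v$, both ends give $\sigma X^{n-\delta_v}$. Otherwise every edge at $v$ on which $n$ vanishes must end at $u$. There is then exactly one such edge, and the move is its F--term. This proves sufficiency.

Conversely, bring both $0$ and $x$ to level $k$ by adding vectors $\delta_v$. The two resulting monomials are equal in $R$, so a chain of F--terms joins them. Each F--term is a pair of steps through level $k+1$. The constant $c$ appears because $dx$ determines $x$ only up to a constant.
\end{proof}

\noindent{\it Sweeps give paths.}
Let $x$ be feasible with $\ell(x)\leq 0$, and let $Z$ be the zero set of $m+dx$. Let $w_1,\dots,w_r$ be a $k$--sweep in $Z$ of a white set $A$. For $j=1,\dots,r$, first raise $x$ by one at each $Z$--neighbor of $w_j$ not yet raised, and then raise it at $w_j$. All these functions are feasible. Just before $w_j$ is raised the level is
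\[
\ell(x)+s_Z(\{w_1,\dots,w_j\})+1\le k+1 .
\]
So we obtain a $k$--path ending at level $\ell(x)+s_Z(A)$. For a sweep of black nodes we lower the values instead.

\medskip\noindent{\it Paths give sweeps.}
The next lemma adapts the monotonicity argument of Bienstock and Seymour \cite{BS}; see \cite{Bar} for digraphs.

\begin{lemma}\label{l:mono}
Let $0=y_0,\dots,y_T$ be $\{0,1\}$--valued functions of level at most $k+1$, with $y_b\ge y_w$ along all edges of $Z$. Suppose consecutive functions differ at no more than one node. Let $A$ be the set of white nodes where $y_T=1$, and suppose $s_Z(A)\le0$. Then some white set $A'\supset A$ with $s_Z(A')\le s_Z(A)$ has a $k$--sweep in $Z$.
\end{lemma}

\begin{proof}
Write $s=s_Z$. The white nodes where $y_t=1$ form a set with $s\le\ell(y_t)$. Just after a white node has been added, $\ell(y_t)\le k$. Record the white sets at those moments, and finally record $A$. This gives a sequence $\emptyset=B_0,\dots,B_n$ with
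\[
|B_i\setminus B_{i-1}|\le1,\qquad s(B_i)\le k,\qquad B_n\supset A,\qquad s(B_n)\le s(A).
\]
Among all such sequences of this length, minimize $\sum s(B_i)$ and then $\sum|B_i|$.

We have $s(B_{i-1}\cup B_i)\ge s(B_i)$, since otherwise the union could replace $B_i$. Submodularity then gives $s(B_{i-1}\cap B_i)\le s(B_{i-1})$. So the intersection can replace $B_{i-1}$, and minimality forces $B_{i-1}\subset B_i$. The sequence is thus a $k$--sweep of $B_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:order}]
(b)$\Rightarrow$(a) follows from Theorem \ref{t:radical}.

\medskip\noindent(c)$\Rightarrow$(b).
By Lemma \ref{l:path} it suffices to join any two feasible functions of level zero by a $k$--path, up to a constant. For each perfect matching $p$,
\[
(m+dx)(p)=m(p)+\ell(x).
\]
So the level of a feasible function is bounded below. Call $x$ {\bf terminal} if $m+dx$ vanishes on a perfect matching. If $x$ is not terminal, (c1) gives a $k$--path to a lower level. Hence both functions can be joined to terminal ones, $x$ and $x'$.

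Terminal functions have the least possible level, so $m+dx$ and $m+dx'$ vanish on a common perfect matching $p$. Then $h=x'-x$ is a function on the vertices of $G_p$. The two weights have the same sum around every directed cycle. Their zero sets therefore have the same elementary components, and $h$ is constant on each. By (c2), at most one component has width greater than $k$. Add a constant to $x'$ so that $h$ vanishes on that component, if it exists.

If $h\neq0$, we may assume its maximum is positive, after exchanging $x$ and $x'$. No zero arc of $m+dx$ leaves the set where the maximum is attained. So this set contains an elementary component $H$ that no zero arc leaves, and $\pw(H)\le k$. Sweeping $H$ gives a $k$--path from $x$ to the terminal function $x+1_H$. Induction on $\sum|h|$ completes the argument.

\medskip\noindent(a)$\Rightarrow$(c).
Let $x$ be feasible for $m$, with $\ell(x)\le0$. Then $f=X^m-\sigma^{-\ell(x)}X^{m+dx}$ lies in $P$, so $\sigma f$ is nilpotent. By (a),
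\[
0=(\sigma f)^k=\sum_{i=0}^k(-1)^i\binom ki\,\sigma^{k-i\ell(x)}X^{km+d(ix)} .
\]
The monomial with $i=0$ must equal one of the others in $R$. By Lemma \ref{l:path}:
\begin{equation}\label{e:key}
\text{there is a $k$--path for $km$ from $0$ to $ix+c$, with $i\ge1$.}
\end{equation}
For a function $y$ on this path and $j\in\Z$, let $y^{[j]}$ be the indicator of $\{y\ge j\}$. Then $y^{[j]}_b\ge y^{[j]}_w$ along every zero edge of $m$, and $\ell(y)=\sum_j\ell(y^{[j]})$.

To prove (c1), let $Z$ have no perfect matching, and let $m$ be the indicator of $E\setminus Z$. Hall's theorem gives a white set with $s_Z<0$. Let $x$ be the indicator of this set together with its $Z$--neighbors. It is feasible and has negative level, so the path \eqref{e:key} ends at a negative level.

Stop the path the first time some $y^{[j]}$ has negative level. Before then all the $y^{[j]}$ have non--negative levels, so each has level at most $k+1$. If $j\ge1$, then $y^{[j]}$ starts at $0$, and Lemma \ref{l:mono} gives the required sweep. If $j\le0$, apply the lemma to $1-y^{[j]}$ with the colors exchanged.

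To prove (c2), let $p$ be a perfect matching of $Z$, and let $H_1,H_2$ be two elementary components. Let $m$ be the indicator of the complement of $p\cup H_1\cup H_2$, and let $x=1_{H_1}$. This is feasible of level zero. The endpoint $ix+c$ of \eqref{e:key} is a non--zero constant on at least one of $H_1,H_2$. Call that component $H$.

Along the path,
\[
\ell(y)=\sum_j\ \sum_{(w,b)\in p}\big(y^{[j]}_b-y^{[j]}_w\big)
\]
is a sum of non--negative terms. So each $y^{[j]}$, restricted to $H$, has level at most $k+1$. For $j=1$ or $j=0$ this restriction moves between the constants $0$ and $1$. Reversing it if necessary, Lemma \ref{l:mono} applied in $H$ gives $\pw(H)\le k$. So $H_1$ and $H_2$ cannot both have width greater than $k$.
\end{proof}

\subsection{Pathwidth from the toric diagram}

We prove Theorem \ref{t:width}. Choose lattice coordinates $(q_1,q_2)$ in which the {\bf height} $q_2$ ranges over $[0,\lambda]$ on $\Delta$.

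\medskip\noindent{\it Upper bound.}
We first show that $\nu\le\pw(\Gamma)$. Put $k=\pw(\Gamma)\geq 1$, and let $B_1\subset B_2\subset\cdots$ be the initial segments of a $k$--sweep of $\Gamma$. Let $Z\subset E$, and let $A$ minimize $s_Z$ among white sets. Then
\[
s_Z(B_j\cap A)\le s_Z(B_j)+s_Z(A)-s_Z(B_j\cup A)\le s_Z(B_j)\le k .
\]
So $A$ has a $k$--sweep in $Z$, which proves (c1). For (c2), let $p$ be a perfect matching of $Z$ and $H$ an elementary component. The white nodes of $H$ minimize $s_{p\cup H}$, so the same inequality gives $\pw(H)\le k$.

It remains to show that (C) implies $\pw(\Gamma)\le\lambda+1$. Up to a constant, the height of a perfect matching is the sum over its edges of an integer weight. By Egerv\'ary's theorem \cite{LP}, the negative of this weight can be gauge transformed into some $m\in\mathbb N^E$ that vanishes on a perfect matching. Then $m(p)=\lambda-q_2(p)$ for all $p$.

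Choose $p$ of height $0$. Let $S$ be the set of edges of $p$ on which $m>0$, so $|S|\le\lambda$. Flipping a directed cycle of $G_p-S$ cannot decrease $m(p)$, so it gives another matching of height $0$. By (C), all these cycles lie, together with $p$, in the union of two perfect matchings. Hence each strong component of $G_p-S$ is a single vertex or a simple cycle.

List the components so that every arc between two of them points to an earlier one. List each cycle against its orientation, and put $S$ last. An initial segment of this order sends arcs only to itself, to $S$, and to at most one further vertex. This is a $(\lambda+1)$--sweep.

\medskip\noindent{\it Lower bound.}
We first recall why every lattice point $q$ of $\Delta$ is a slope. Let $\varphi$ be a convex combination of perfect matchings with slope $q$. Write $\varphi=p_0+z+\partial g$, with $z$ an integral cycle and $g$ a real function on faces. Then $p_0+z+\partial\lfloor g\rfloor$ is an integral unit flow of slope $q$. Its value on $e$ exceeds $\varphi_e-1$, so it is non--negative, and it is a perfect matching.

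\medskip\noindent{\bf Claim.} {\it Let $r\ge2$. If $\Delta$ contains a horizontal lattice segment of length $2r$ at a height in $[r,\lambda-r]$, then $\nu\ge r$.}
\medskip

Let $p$ and $p'$ be matchings at the two ends of the segment. The cycles of $p'-p$ are disjoint simple curves of total class $(2r,0)$. So at least $2r$ of them have class $(\pm1,0)$. Label $2r$ of these $C_1,\dots,C_{2r}$, in cyclic order around the torus. The cycles $C_1,\dots,C_r$ span a closed annulus, and $C_{r+1},\dots,C_{2r}$ span a second one, disjoint from the first. An edge of $p$ that meets either annulus lies inside it.

Let $p_+$ be a matching of height $\lambda$. The disjoint directed cycles of $p_+-p$ have total height at least $r$. Lift them to the cylinder obtained by unwrapping the vertical direction. They give at least $r$ disjoint paths from its lower end to its upper end, and each path crosses a fixed lift of the first annulus. So this annulus contains $r$ disjoint directed paths crossing it upwards. A matching of height $0$ likewise gives $r$ disjoint paths crossing it downwards.

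Let $H_1$ be the union of $C_1,\dots,C_r$, these paths, and the edges of $p$ that they meet. It is strongly connected in $G_p$. For any distinct $i,l\le r$ it contains $r$ disjoint directed paths from $C_i$ to $C_l$.

We show $\pw(H_1)\ge r$ by the usual argument for cylindrical grids (compare \cite{JRST}). Order the vertices of $H_1$, and let $B_j$ be the first initial segment containing a whole cycle $C_i$. There are two cases.
\begin{itemize}
\item Some $C_l$ is disjoint from $B_j$. Each of the $r$ paths from $C_i$ to $C_l$ then leaves $B_j$, so $s_{H_1}(B_j)\ge r$.
\item Every cycle meets $B_j$. The last vertex added belongs to $C_i$, and $C_i$ has at least two vertices because $\Gamma$ has no multiple edges. So every cycle meets $B_{j-1}$ without being contained in it, and $s_{H_1}(B_{j-1})\ge r$.
\end{itemize}
The second annulus gives $H_2$ with $\pw(H_2)\ge r$. Thus $Z=p\cup H_1\cup H_2$ violates (c2) for $k=r-1$. This proves the claim.

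\medskip
Now let $r=\lfloor(\lambda-2)/5\rfloor$. We may assume $r\geq2$. Let $M$ be the greatest length of a horizontal chord of $\Delta$. It is attained at the height of a corner, which is an integer.

A longest chord has parallel supporting lines at its two ends. So for some real $\alpha$, the function $q_1-\alpha q_2$ has range of length $M$ on $\Delta$. Rounding $\alpha$ to the nearest integer gives $\lambda\le M+\lambda/2$, that is, $M\ge\lambda/2$.

Chord length is a concave function of height. Move from the longest chord to the nearest height in $[r,\lambda-r]$, which is again an integer. The chord there has length at least
\[
M\,\frac{\lambda-r}{\lambda}\ \ge\ \frac{\lambda-r}{2}\ \ge\ 2r+1 .
\]
It therefore contains a lattice segment of length $2r$, and the claim gives $\nu\geq r$.

For $\C^3/(\Z_n\times\Z_n)$, the diagram has corners $(0,0)$, $(n,0)$, $(0,n)$, and $\lambda=n$. The chord at height $r=\lfloor n/3\rfloor$ is a lattice segment of length $n-r\ge2r$, so the claim gives $\nu\geq\lfloor n/3\rfloor$. \qed

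\subsection{Any number of colors}

Each matrix F--term equates two products of matrices. Taking determinants shows that $X_e\mapsto\det X_e$ defines a homomorphism $R\to R_N$. The substitution $X_e\mapsto\operatorname{diag}(X_e,1,\dots,1)$ respects the F--terms and defines a homomorphism $R_N\to R$. The composition is the identity of $R$, so the first map is injective. Every minimal prime of a subring is the contraction of a minimal prime of the larger ring. This proves the Corollary. \qed

\section{Conclusions}

We have extended the correspondence of \cite{FV} from the coherent component to the entire master space. The other branches are labeled by branch patterns, their GLSM fields are alternating paths and cycles, and relative slopes replace slopes. The F--term ring also contains operators that vanish on every branch. They form the ideal $\sigma P$, and for consistent tilings their order of nilpotency grows linearly with the lattice width of the toric diagram.

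Several questions remain open.
\begin{itemize}
\item We have found the minimal primes and the nilradical, but we have not listed the embedded primes.
\item The constants in Theorem \ref{t:width} are probably not optimal. We do not know the limit of $\nu/n$ for $\C^3/(\Z_n\times\Z_n)$, or whether it exists.
\item All our statements are classical. By \cite{IU1}, generic FI parameters remove both the extra branches and the nilpotents from the abelian theory. Their fate in the quantum $SU(N)^F$ theory is not addressed here.
\item The proofs of Theorems \ref{t:branches}, \ref{t:radical} and \ref{t:order} do not use the embedding in $T^2$. They hold on any surface, with $F$ replaced by $|E|-|V|$. It would be interesting to find the analogue of Theorem \ref{t:width} in higher genus.
\end{itemize}

\section{Appendix}

\subsection*{The branches of $dP_2$}

The running example of \cite{FV} has $F=5$ and
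\begin{align*}
W={}&X_{34}X_{45}X_{53}+Y_{23}X_{31}X_{15}X_{52}+X_{42}X_{23}Y_{31}X_{14}\\
&-X_{53}Y_{31}X_{15}-X_{34}X_{42}Y_{23}-X_{23}X_{31}X_{14}X_{45}X_{52}.
\end{align*}
Its graph is $K_{3,3}$ with two edges doubled at one black node. There are exactly two branch patterns, each made of a $2$--cycle and a $4$--cycle:
\[
\{X_{31},X_{52}\}\cup\{X_{34},X_{42},Y_{31},X_{53}\},\qquad
\{X_{14},X_{23}\}\cup\{X_{34},Y_{23},X_{15},X_{53}\}.
\]
In both cases $G_Z$ is the vertex $*$ with five loops. So $\Fb$ consists of the coherent component and two copies of $\C^5$.

\subsection*{Non--linear branches for $\C^3/(\Z_2\times\Z_3)$}

Here $F=6$, and $w_i$ is joined to $b_i$, $b_{i+1}$ and $b_{i+3}$, for $i\in\Z_6$. The graph consists of three squares $\{w_i,w_{i+3},b_i,b_{i+3}\}$ and six links $(w_i,b_{i+1})$. There are eleven unions of two matchings with at least two loops.

\begin{center}
\begin{tabular}{l|c|l|c}
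{\bf Pattern} & {\bf Number} & {\bf Branch} & {\bf Degree}\\ \hline\hline
three squares & 1 & $\C^6$ & 1\\
two hexagons using all links & 4 & $\C^6$ & 1\\
two squares, two isolated edges & 6 & $\C^2\times\{2\times3\text{ matrices of rank}\le1\}$ & 3
\end{tabular}
\end{center}

So non--linear branches already occur for this orbifold, and the six--dimensional branches have total degree $23$. This can be compared with the Hilbert series of $\Fb$ and of its coherent component tabulated in \cite[Section 2.1]{FHHZ}. Their difference is
\[
\frac{t^2\,(2+16t+5t^2)}{(1-t)^6},
\]
which has a pole of order $6$ and numerator equal to $23$ at $t=1$.

In general the number of branches can be exponential in $F$. Cut the $2n\times2n$ square lattice into $j=F/4$ disjoint squares. Choose in each square either the loop or one of its two pairs of isolated edges. This gives $3^j-2^j-j2^{j-1}$ branch patterns.

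\subsection*{An explicit nilpotent operator}

Let $\Gamma$ be the square lattice with nodes $\Z_4\times\Z_4$, a consistent tiling with $F=16$. Rows $0$ and $1$ span a cube $H$. Eight pairwise disjoint edges join $H$ to the other two rows. Let $A$ be the product of the four whose white end is in $H$, and $B$ the product of the other four. Since $B=A\,X^{d1_H}$ and $\ell(1_H)=0$, we have $A-B\in P$.

An F--term can act on a monomial at a node $u$ only if the monomial contains three of the four edges at $u$. In $W_vA$, each node $u\ne v$ has at most one edge from $W_v$ and one from $A$. So F--terms act only at $v$, and they turn $W_vA$ into $W_{v'}A$ for a neighbor $v'$. The class of $\sigma A$ therefore consists of the monomials $W_vA$. None of them is divisible by $B$, so $\sigma A\ne\sigma B$.

On the other hand, the cube has a $2$--sweep, so Lemma \ref{l:path} gives $\sigma^2A=\sigma^2B$. Hence
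\[
\sigma(A-B)\neq0,\qquad\big(\sigma(A-B)\big)^2=0 .
\]

\end{document}
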